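\documentclass[aps,prd,10pt,onecolumn,showkeys,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\GRACE}{\texttt{GRACE}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\bm{\mathcal{E}}}

\begin{document}

\title{Provably Admissible Constrained Transport for GRMHD in Dynamical Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit finite-volume update for ideal general-relativistic magnetohydrodynamics (GRMHD) that cannot produce an unphysical state. It acts on the data used by the \GRACE\ code, namely cell-centered conserved variables and face-centered magnetic fields on an octree grid. We prove that after each step every cell has a unique set of physical primitive variables, that the magnetic field stays divergence-free, and that rest mass and electron number are conserved exactly, with no atmosphere. This holds for any time-dependent metric and for a wide class of causal, composition-dependent equations of state. The time-step limit involves only the grid spacing and the coordinate speed of light. In flat spacetime momentum is conserved exactly, and so is energy except in cells touching a refinement boundary. Any high-order scheme can be corrected in this way and is left unchanged when its result is already physical. Two exact examples show that the first-order flux correction of \GRACE\ has no such guarantee at any time step, and that flux-preserving mesh refinement cannot always conserve energy. All results are analytic.
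\end{abstract}

\keywords{numerical relativity, general relativistic magnetohydrodynamics, constrained transport, positivity preservation}
\maketitle

\section{Introduction}

Constrained transport (CT) entered relativistic astrophysics in the late 1980s~\cite{EH}. Combined with conservative shock-capturing methods~\cite{HARM,GS}, it underlies recent GPU codes such as \texttt{AthenaK}~\cite{Fields}, \texttt{Chana}~\cite{Chana} and the \GRACE\ framework of Musolino et al.~\cite{GRACE}, which couples ideal GRMHD to the Einstein equations on adaptive grids.

A CT update can produce conserved variables that correspond to no physical fluid. \GRACE\ then applies a first-order flux correction (FOFC), followed if necessary by energy floors, an entropy-based inversion or a reset to an atmosphere. These last repairs violate conservation. In the magnetized merger of Ref.~\cite{GRACE}, which uses a tabulated equation of state (EOS), the rest mass drifts by a few parts in $10^6$. Daszuta et al.~\cite{Daszuta} recover the total mass by rescaling the atmosphere, and Tariq, Bernuzzi and Cook~\cite{Tariq} blend high- and low-order fluxes and electromotive forces (EMFs) with an entropy sensor. Neither method is designed to exclude unphysical states.

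Proofs of admissibility are known in other settings. For special-relativistic MHD, Wu and Tang~\cite{WT} showed that the admissible set is convex and that Lax--Friedrichs schemes preserve it under a discrete divergence condition different from that of staggered CT. The high-order schemes built on this work~\cite{WS,DW} are only locally divergence-free and contain nonconservative source terms. In curved spacetime there are proofs for unmagnetized fluids~\cite{Wu17,CPW}, with a time-step restriction that involves the source terms. For Newtonian MHD, positivity and a global divergence constraint have been combined through implicit splitting~\cite{DNT,PW} or overlapping meshes~\cite{YCW}.

Here we give what is, to our knowledge, the first provably admissible scheme for GRMHD, and the first with staggered CT even in special relativity. It rests on three steps. We find a flux and an EMF for which the averaged face field obeys exactly the same update as the fluid variables. We discretize the geometric sources so that they impose no restriction on the time step. We then limit the face fluxes and edge EMFs of an arbitrary high-order scheme against this first-order step. The main result is Theorem~\ref{thm:main}. It improves the GRMHD algorithm of Ref.~\cite{GRACE}; we have not implemented it and make no claim about throughput.

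Section~\ref{sec:setup} characterizes the admissible states, Sec.~\ref{sec:methods} defines the scheme and Sec.~\ref{sec:prop} proves its properties. Two exactly solvable tests follow in Sec.~\ref{sec:tests}, and Sec.~\ref{sec:concl} discusses the limitations. We set $c=G=1$ and use signature $(-,+,+,+)$, with Greek spacetime indices and Latin spatial ones. Arithmetic is assumed exact.

\section{Mathematical Setup}
\label{sec:setup}

\subsection{The equations of GRMHD}

Let $\rho$ be the rest-mass density, $Y$ the electron fraction, $e=\rho(1+\epsilon)$ the fluid energy density, $p$ the pressure, $u^\mu$ the four-velocity and $b^\mu$ the comoving magnetic field. Define
\begin{equation}
T^{\mu\nu}=(e+p+b^2)u^\mu u^\nu+\big(p+\tfrac12b^2\big)g^{\mu\nu}-b^\mu b^\nu,\qquad
G^{\mu\nu}=u^\mu b^\nu-u^\nu b^\mu,
\end{equation}
and the densities $\cT=\sqrt{-g}\,T$ and $\cG=\sqrt{-g}\,G$. For any covector field $\zeta$,
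\begin{equation}\label{eq:grmhd}
\partial_\mu(\sqrt{-g}\rho u^\mu)=0,\quad
\partial_\mu(\sqrt{-g}\rho Yu^\mu)=0,\quad
\partial_\mu(\cT^{\mu\nu}\zeta_\nu)=\cT^{\mu\nu}\nabla_\mu\zeta_\nu,\quad
\partial_\mu\cG^{\mu\nu}=0 .
\end{equation}
We write $\alpha$, $\gamma_{ij}$ and $n^\mu$ for the lapse, spatial metric and unit normal. The choices $\zeta_\nu=g_{j\nu}$ and $\zeta_\nu=-n_\nu$ give the usual equations for $\sqrt\gamma S_j$ and $\sqrt\gamma E$, where $E=\tau+D$. We collect the fluid variables in $U=F^0=\sqrt\gamma\,(D,DY,S_j,E)$ and call their fluxes $F^i$. The Eulerian magnetic field is given by $\cG^{0j}=\sqrt\gamma B^j$. In an orthonormal Eulerian frame, with $W=(1-|\bm v|^2)^{-1/2}$,
\begin{equation}\label{eq:p2c}
\begin{gathered}
D=\rho W,\qquad \bm S=\big[(e+p)W^2+|\bm B|^2\big]\bm v-(\bm v\cdot\bm B)\bm B,\\
E=(e+p)W^2-p+\tfrac12\big(|\bm B|^2+|\bm v\times\bm B|^2\big).
\end{gathered}
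\end{equation}

\subsection{Equation of state}

The EOS is a function $e(\rho,Y,s)$ defined for $\rho>0$, $Y_-\le Y\le Y_+$ and $s\ge s_0$, with $p=\rho\,\partial_\rho e-e$. Here $s$ is the specific entropy or any increasing label of the adiabats, and $s_0$ will usually correspond to zero temperature. We assume the following.
\begin{enumerate}
\item[(E1)] The function $e$ is continuous, $C^1$ in $\rho$, and strictly increasing and unbounded in $s$. Also $p\ge0$, and $e/\rho$ has a positive lower bound.
\item[(E2)] At fixed $Y$ and $s$, $e$ is a strictly concave function of $\rho^2$.
\item[(E3)] The cold energy $e_0(\rho,Y):=e(\rho,Y,s_0)$ is a convex function of $(\rho,\rho Y)$.
\end{enumerate}
Since $c_s^2=\rho\,\partial_\rho^2e/\partial_\rho e$, condition (E2) expresses causality, $c_s<1$. Condition (E3) is thermodynamic stability of cold matter. The ideal gas $e=\rho+s\rho^\Gamma$, with $s_0=0$ and $1<\Gamma\le2$, satisfies all three. So does a hybrid EOS $e=e_0(\rho)+s\rho^{\Gamma_{\rm th}}$ with $1<\Gamma_{\rm th}\le2$ and a stable, causal cold part of nonnegative pressure.

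The tangent-line inequality for (E2) reads
\begin{equation}\label{eq:tangent}
e(\chi\rho,Y,s)\le e+\tfrac12(e+p)(\chi^2-1),\qquad \chi>0,
\end{equation}
with equality only at $\chi=1$. Letting $\chi\to0$ gives $p\le e$. From $0\le p\le e$ it follows that, at fixed $Y$ and $s$,
\begin{equation}\label{eq:mono}
e/\rho\ \text{ is nondecreasing in }\rho,\qquad e/\rho^2\ \text{ is nonincreasing in }\rho .
\end{equation}
In particular, $e$ extends continuously by zero to $\rho=0$.

\subsection{Admissible states}

A state $(D,DY,\bm S,E,\bm B)$ is \emph{admissible} if it has the form~\eqref{eq:p2c} with $\rho>0$, $|\bm v|<1$, $Y_-\le Y\le Y_+$ and $s\ge s_0$. We call a covector \emph{causal} if it is nonnegative on all future-directed causal vectors. For a unit timelike vector $w$, the quadratic form $|Z|_w^2:=Z\cdot Z+(Z\cdot w)^2$ is positive semidefinite.

The next two lemmas are covariant counterparts of the flux inequality and convexity theorem of Wu and Tang~\cite{WT}, extended to include cold pressure, composition and an entropy bound.

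\begin{lemma}\label{lem:flux}
Take an admissible state, a causal covector $\varpi\ne0$ and a future-directed unit timelike vector $w$. Set $V=\varpi_\mu w^\mu$, $N=\rho\,\varpi_\mu u^\mu$, $P^\nu=\varpi_\mu T^{\mu\nu}$ and $Z^\nu=\varpi_\mu G^{\mu\nu}$. Then $V>0$, $N>0$ and
\begin{equation}\label{eq:key}
-P\cdot w\ \ge\ V\,e(N/V,Y,s)+\frac{|Z|_w^2}{2V},
\end{equation}
with equality if and only if $w=u$.
\end{lemma}

\begin{proof}
Work in the rest frame of $w$, where $\varpi=V(1,\bm\xi)$ with $V>0$ and $|\bm\xi|\le1$. Let $\bm v$, $W$, $\bm B$ and $\cE=-\bm v\times\bm B$ refer to this frame, and put $\chi=W(1+\bm\xi\cdot\bm v)>0$. Then $N=V\chi\rho$, the spatial part of $Z$ is $V(\bm B+\bm\xi\times\cE)$, and
\begin{equation}
-\frac{P\cdot w}{V}=\big[(e+p)W\chi-p\big]+\big[\tfrac12|\cE|^2+\tfrac12|\bm B|^2+\bm\xi\cdot(\cE\times\bm B)\big].
\end{equation}
The second bracket exceeds $\frac12|\bm B+\bm\xi\times\cE|^2$ by $\frac12(|\cE|^2-|\bm\xi\times\cE|^2)\ge0$. For the first, $(\chi-W)^2\le W^2|\bm v|^2=W^2-1$ gives $2W\chi\ge1+\chi^2$. This bracket is therefore at least $e+\frac12(e+p)(\chi^2-1)$, and Eq.~\eqref{eq:tangent} proves the inequality. Equality requires $\chi=1$ and $2W\chi=1+\chi^2$, hence $W=1$. Conversely, every step is an equality if $W=1$.
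\end{proof}

For $D>0$ define
\begin{equation}\label{eq:H}
H(s):=\max_{|\bm v|\le1}\Big[\bm S\cdot\bm v+e\big(D\sqrt{1-|\bm v|^2},Y,s\big)+\tfrac12\big(|\bm B|^2-|\bm v\times\bm B|^2\big)\Big].
\end{equation}

\begin{lemma}\label{lem:set}
A state is admissible if and only if $D>0$, $Y_-\le Y\le Y_+$ and $E\ge H(s_0)$. Its primitive variables are then unique: $H$ is strictly increasing, $s$ solves $H(s)=E$, and $\bm v$ is the maximizer in Eq.~\eqref{eq:H}. At fixed metric the admissible set is convex.
\end{lemma}

\begin{proof}
Moving inward from $|\bm v|=1$ by a small distance $d$ raises the second term of Eq.~\eqref{eq:H} by at least a constant times $\sqrt d$, by (E1), and changes the others by $O(d)$. Every maximizer is thus interior. By (E1), $H$ is then continuous, strictly increasing and unbounded.

For an admissible state, apply Lemma~\ref{lem:flux} with $\varpi_\mu=-n_\mu$ and an observer $w$ of arbitrary Eulerian velocity $\bm v$. It says that the bracket in Eq.~\eqref{eq:H} is at most $E$, with equality only at the fluid velocity. Hence $E=H(s)\ge H(s_0)$, and $s$, $\bm v$ and $\rho=D/W$ are determined.

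Conversely, if $E\ge H(s_0)$, choose $s$ with $H(s)=E$ and a maximizer $\bm v$, and set $\rho=D/W$. Since $\rho\,\partial_\rho e=e+p$, the stationarity condition in $\bm v$ is the expression for $\bm S$ in Eq.~\eqref{eq:p2c}. Substituting it into the bracket gives the expression for $E$.

Finally, for $s=s_0$ and fixed $\bm v$ the bracket is convex in $(D,DY,\bm S,\bm B)$ by (E3), and a maximum of convex functions is convex.
\end{proof}

The primitives of an admissible state can be computed with a standard method such as that of Ref.~\cite{Kastaun}.

\section{Numerical Methods}
\label{sec:methods}

\subsection{Grid and fluxes}

We use a periodic, $2{:}1$ balanced octree grid whose cells $K$ are cubes of side $h_K$. Each face carries the average $\cB^j$ of the normal component of $\sqrt\gamma B^j$. The field is \emph{divergence-free} if the net flux out of every cell vanishes and each coarse-face value is the mean of the fine values it covers. The cell-centered $\sqrt\gamma B^j$ is the mean of the two opposite face values. The old and new metrics are arbitrary cell-centered data with $\alpha>0$ and $\gamma_{ij}$ positive definite. A prime denotes the new time.

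A vertex is \emph{regular} if it is a corner of eight cells of equal size, and a cell is regular if all its corners are. Only cells touching a refinement boundary are irregular. We connect neighboring cells $K$ and $L$ by \emph{links}, each carrying a coordinate vector $\bm m$:
\begin{enumerate}
\item[(i)] At every regular vertex, each pair among its eight cells is linked with $\bm m=h^2\bm k/32$, where $\bm x_L-\bm x_K=h\bm k$. These links replace the twelve quarter-faces that meet at the vertex.
\item[(ii)] Every remaining piece of an interface gives a link whose $\bm m$ is half its area vector, pointing from $K$ to $L$.
\end{enumerate}
Exchanging $K$ and $L$ reverses $\bm m$. Consider the corner of $K$ in the direction $\bm\sigma\in\{\pm1\}^3$. Whether or not it is regular, it contributes $h_K^2\bm\sigma/8$ to $\sum\bm m$. Its contribution to the sum of Euclidean norms $\sum|\bm m|$ is $(3+3\sqrt2+\sqrt3)h_K^2/32$ if it is regular and $3h_K^2/8$ otherwise. The links of any cell therefore satisfy
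\begin{equation}\label{eq:links}
\sum\bm m=0,\qquad \sum|\bm m|\le3h_K^2 .
\end{equation}

Let $\bar c$ bound the Euclidean coordinate speed $|d\bm x/dt|$ of light in the old metric at all cell centers. We require
\begin{equation}\label{eq:cfl}
\bar c\,\Delta t\le\tfrac13\min_Kh_K .
\end{equation}
On a uniform grid $1/3$ may be replaced by $4/(3+3\sqrt2+\sqrt3)\simeq0.446$. Each link carries the flux
\begin{equation}\label{eq:linkflux}
m_i(F^i_K+F^i_L)-\bar c\,|\bm m|\,(U_L-U_K).
\end{equation}
This has the graph-viscosity form of Guermond and Popov~\cite{GP}, with the speed of light as wave speed (see also Ref.~\cite{XW}). Label the links of $K$ by $\ell\ge1$, and let $\ell=0$ stand for $K$ itself. By Eq.~\eqref{eq:links}, the conservative update with these fluxes equals $\sum_{\ell\ge0}\omega^\ell_\mu F^\mu_\ell$, where $F_\ell$ is evaluated in the linked cell and
\begin{equation}\label{eq:omega}
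\omega^\ell=\frac{\Delta t}{h_K^3}\big(\bar c|\bm m_\ell|,-\bm m_\ell\big)\quad(\ell\ge1),\qquad
\omega^0=\Big(1-\frac{\bar c\Delta t}{h_K^3}\sum|\bm m|,\ \bm 0\Big).
\end{equation}
These covectors sum to $(1,\bm0)$, and under Eq.~\eqref{eq:cfl} all of them are causal.

To obtain face fluxes, route each flux of type (i) through the quarter-faces at its vertex, in equal shares along all shortest paths from $K$ to $L$. This changes no cell update. The resulting fluxes are consistent. Indeed, for a uniform state the sixteen links crossing a plane normal to $x$ carry $h^2F^x/16$ each, shared equally among four quarter-faces. The contributions of $F^y$ and $F^z$ to these quarter-faces vanish by reflection in the plane.

\subsection{Constrained transport}

Let $\delta_if=f_{+1/2}-f_{-1/2}$ and $A_if=\frac12(f_{+1/2}+f_{-1/2})$ be the half-step difference and average in direction $i$. Below, $(i,j,l)$ is a permutation of the three directions, and sums involving these operators are written out. With $\lambda=\Delta t/h$, CT reads
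\begin{equation}\label{eq:ct}
\cB'^j=\cB^j-\lambda\sum_{i\ne j}\delta_i\Phi^{ij},
\end{equation}
where $\Phi^{ij}=-\Phi^{ji}$ is the EMF on edges parallel to $l$. On every edge of a regular cell we take
\begin{align}
\Phi^{ij}&=A_iA_jA_l^2\,\cG^{ij}-\bar c\,\big(M_i\cB^j-M_j\cB^i\big),\label{eq:emf}\\
M_i&=\delta_i\Big[\eta_1+\frac{\eta_2}{2}\big(\delta_j^2+\delta_l^2\big)+\frac{\eta_3}{3}\delta_j^2\delta_l^2\Big],
\end{align}
where $\cG^{ij}$ is evaluated at cell centers and
\begin{equation}
\eta_1=\frac{1+2\sqrt2+\sqrt3}{8},\qquad\eta_2=\frac{\sqrt2+\sqrt3}{16},\qquad\eta_3=\frac{\sqrt3}{32}.
\end{equation}
The stencil lies within the $3^3$ block around the regular cell, and none of these edges lies on a refinement boundary. On all other edges any consistent EMF may be used, with the coarse--fine recirculation of Ref.~\cite{GRACE}. As in any CT scheme, the new field is divergence-free.

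\subsection{Geometric source terms}

We include gravity by transporting each contribution to the new cell center before summing. Parallel transport was already considered as a subgrid model by Eulderink and Mellema~\cite{EM}. Let $\Lambda_\ell$ be a linear isometry, preserving time orientation, from the tangent space of the linked cell at the old time to that of $K$ at the new time. In orthonormal frames one can take $\Lambda_\ell=\exp(-X_\ell^\mu\Omega_\mu)$, where $X_\ell=(\Delta t,\bm x_K-\bm x_\ell)$ and $\Omega_\mu$ is an antisymmetric finite-difference approximation of the spin connection. In Minkowski coordinates $\Lambda_\ell$ is the identity.

Put $\varpi^\ell=\omega^\ell\sqrt{-g_\ell}/\sqrt{\gamma'_K}$, omit vanishing terms, and define
\begin{equation}\label{eq:pieces}
N_\ell=\rho\,\varpi^\ell_\mu u^\mu,\quad
P_\ell=\Lambda_\ell(\varpi^\ell_\mu T^{\mu\nu}),\quad
Z_\ell=\Lambda_\ell(\varpi^\ell_\mu G^{\mu\nu}),\quad
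R_\ell=-\Lambda_\ell(\varpi^\ell_\mu g^{\mu\nu}),
\end{equation}
with fields evaluated in the linked cell. Let $P$, $Z$ and $R$ be the sums over $\ell\ge0$, written in the new Eulerian frame, and let $\bm B'$ be the cell-centered field produced by CT. The \emph{first-order step} is
\begin{equation}\label{eq:step}
D'=\sum_\ell N_\ell,\qquad D'Y'=\sum_\ell N_\ell Y_\ell,\qquad \bm S'=r\bm P,\qquad E'=rP^0+q,
\end{equation}
where
\begin{equation}\label{eq:rq}
r=\max\big(1,R^0+|\bm R|\big),\qquad q=|\bm B'|\,\big(|\bm B'-\bm Z|+|Z^0|\big).
\end{equation}
The term $q$ is related to the magnetic-energy adjustment of Balsara and Spicer~\cite{BS}, but we show below that it vanishes identically in regular cells in Minkowski coordinates. We define the numerical source $\hat S$ by
\begin{equation}\label{eq:source}
U'=\sum_\ell\omega^\ell_\mu F^\mu_\ell+\Delta t\,\hat S .
\end{equation}
Its $D$ and $DY$ components are zero.

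\subsection{Flux correction}
\label{sec:limit}

A \emph{candidate} is any update built from single-valued face fluxes, single-valued edge EMFs and cell sources for $S_j$ and $E$. At refinement boundaries the fine faces and edges are the independent ones. An example is the refluxed update of \GRACE, with or without FOFC, before any floor is applied.

Let $Q=(U,\sqrt\gamma B^j)$. The candidate $Q^{\rm H}$ and the first-order result $Q^{\rm L}$ are related by
\begin{equation}
Q^{\rm H}_K=Q^{\rm L}_K+\sum_{f\in I_K}\Delta_{K,f},
\end{equation}
where $I_K$ lists the faces, the edges and the source of $K$, and $\Delta_{K,f}$ is the change in $Q_K$ caused by the difference between the two fluxes, EMFs or sources at $f$. The number of terms, $n_K$, is $19$ for a regular cell. Given numbers $\theta_K\in[0,1]$, let $\theta_f$ be the minimum of $\theta_K$ over the cells with $f\in I_K$. We weight the candidate by $\theta_f$ and the first-order step by $1-\theta_f$ at each $f$, which gives
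\begin{equation}\label{eq:blend}
Q'_K=Q^{\rm L}_K+\sum_{f\in I_K}\theta_f\Delta_{K,f}.
\end{equation}
Either of two rules may be used.

\emph{Sweeps.} Start from $\theta_K=1$. Set $\theta_K=0$ permanently in every cell where Eq.~\eqref{eq:blend} is inadmissible, and repeat until there is none. This is the logic of FOFC~\cite{Fields}, iterated.

\emph{Single pass.} Choose $\theta_K$ so that $Q^{\rm L}_K+n_K\theta_K\Delta_{K,f}$ is admissible for every $f\in I_K$. Take $\theta_K=1$ if possible, and otherwise the lower end of a bisection bracket on $[0,1]$. This is convex limiting~\cite{HAS,GNPT}, extended to edges.

\section{Properties of the Scheme}
\label{sec:prop}

\subsection{Compatibility of fluxes and EMFs}

\begin{lemma}\label{lem:ct}
If the old field is divergence-free, then in every regular cell
\begin{equation}\label{eq:compat}
\sum_\ell\omega^\ell_\mu\cG_\ell^{\mu0}=0,\qquad
\sum_\ell\omega^\ell_\mu\cG_\ell^{\mu j}=A_j\cB'^j .
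\end{equation}
\end{lemma}

\begin{proof}
The neighbor at offset $\bm k\in\{-1,0,1\}^3$ shares $2^{3-|\bm k|^2}$ vertices with $K$. Its link vectors add up to $2h^2a_{\bm k}\bm k$, where $a_{\bm k}=2^{-3-|\bm k|^2}$ are the coefficients of $A_x^2A_y^2A_z^2$. For any cell-centered array $F^\mu$ this gives
\begin{equation}\label{eq:ops}
\sum_\ell\omega^\ell_\mu F^\mu_\ell=(1+\lambda\bar c\,\mathcal L)F^0-\lambda\sum_iC_iF^i,\qquad C_i=\delta_iA_iA_j^2A_l^2,
\end{equation}
with $\mathcal Lf=\sum_{\bm k}2a_{\bm k}|\bm k|(f_{\bm k}-f_{\bm 0})$. Write $d_i=\delta_i^2$, so that the two unit shifts in direction $i$ sum to $2+d_i$. Collecting face, edge and corner neighbors,
\begin{align}
\mathcal L&=\frac18\sum_id_i+\frac{\sqrt2}{16}\Big(4\sum_id_i+\sum_{i<j}d_id_j\Big)
+\frac{\sqrt3}{32}\Big(4\sum_id_i+2\sum_{i<j}d_id_j+d_xd_yd_z\Big)\nonumber\\
&=\eta_1\sum_id_i+\eta_2\sum_{i<j}d_id_j+\eta_3d_xd_yd_z=\sum_i\delta_iM_i .
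\end{align}
All these operators commute, and $\sum_i\delta_i\cB^i=0$ in each of the $27$ cells. Since $\cG^{00}=0$ and $\cG^{i0}=-A_i\cB^i$, the first sum in Eq.~\eqref{eq:compat} is $\lambda A_x^2A_y^2A_z^2\sum_i\delta_i\cB^i=0$. This is an average of the corner-centered divergence discussed by T\'oth~\cite{Toth}.

For the second sum, adding the vanishing term $i=j$ gives
\begin{equation}
\sum_{i\ne j}\delta_i\big(M_i\cB^j-M_j\cB^i\big)=\mathcal L\cB^j-M_j\sum_i\delta_i\cB^i=\mathcal L\cB^j .
\end{equation}
Applying $A_j$ to Eq.~\eqref{eq:ct} therefore yields $A_j\cB'^j=(1+\lambda\bar c\,\mathcal L)\cG^{0j}-\lambda\sum_{i\ne j}C_i\cG^{ij}$. As $\cG^{jj}=0$, this is Eq.~\eqref{eq:ops} for $F^\mu=\cG^{\mu j}$.
\end{proof}

In Minkowski coordinates $R=(1,\bm0)$, so $r=1$ in every cell. Lemma~\ref{lem:ct} then gives $Z=(0,\bm B')$, and thus $q=0$, in every regular cell.

\subsection{Admissibility and conservation}

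\begin{theorem}\label{thm:low}
Assume (E1)--(E3) and Eq.~\eqref{eq:cfl}. If $K$ and its linked cells are admissible, so is the state~\eqref{eq:step}. If moreover $e$ is jointly convex in $(\rho,\rho Y,\rho s)$, the step obeys the discrete entropy inequality $D's'\ge\sum_\ell N_\ell s_\ell$.
\end{theorem}

\begin{proof}
Each $\varpi^\ell$ is causal, so $N_\ell>0$. Hence $D'>0$ and $Y_-\le Y'\le Y_+$.

Fix any $|\bm v|<1$, with Lorentz factor $W$, and let $w=W(1,\bm v)$ in the new Eulerian frame. Apply Lemma~\ref{lem:flux} in each linked cell with the observer $\Lambda_\ell^{-1}w$. Because $\Lambda_\ell$ is an isometry,
\begin{equation}\label{eq:each}
-P_\ell\cdot w\ge V_\ell\,e(N_\ell/V_\ell,Y_\ell,s_\ell)+\frac{|Z_\ell|_w^2}{2V_\ell},\qquad V_\ell=-R_\ell\cdot w>0 .
\end{equation}
Replace $s_\ell$ by $s_0$, which can only lower the right-hand side. By (E3), that side is then a convex function of $(V_\ell,N_\ell,N_\ell Y_\ell,Z_\ell)$, homogeneous of degree one, and hence subadditive. Summing over $\ell$ and dividing by $W$ gives
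\begin{equation}\label{eq:sum}
P^0-\bm P\cdot\bm v\ge y\,e_0\Big(\frac{D'}{Wy},Y'\Big)+\frac{\|Z\|^2}{2y},\qquad y=R^0-\bm R\cdot\bm v\in(0,r],
\end{equation}
where
\begin{equation}\label{eq:semi}
\|Z\|^2:=\frac{|Z|_w^2}{W^2}=|\bm Z-Z^0\bm v|^2-|\bm v\times\bm Z|^2\le\big(|\bm Z|+|Z^0|\big)^2 .
\end{equation}

We multiply Eq.~\eqref{eq:sum} by $r$ and bound its two terms. By Eq.~\eqref{eq:mono}, $y\,e_0(\rho/y,Y')$ is at least $e_0(\rho,Y')$ if $y\le1$, and at least $e_0(\rho,Y')/y$ if $y\ge1$. Since $r\ge\max(1,y)$, the first term becomes at least $e_0(D'/W,Y')$. For the second, put $B'=(0,\bm B')$. The Cauchy--Schwarz inequality for the seminorm~\eqref{eq:semi} gives
\begin{equation}
\frac{r\|Z\|^2}{2y}\ge\tfrac12\|Z\|^2\ge\tfrac12\|B'\|^2-\|B'\|\,\|Z-B'\|\ge\tfrac12\|B'\|^2-q .
\end{equation}
Altogether,
\begin{equation}
E'\ge\bm S'\cdot\bm v+e_0(D'/W,Y')+\tfrac12\big(|\bm B'|^2-|\bm v\times\bm B'|^2\big).
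\end{equation}
As $\bm v$ was arbitrary, $E'\ge H(s_0)$, and Lemma~\ref{lem:set} proves admissibility.

Under joint convexity, keep $s_\ell$ in Eq.~\eqref{eq:each} and include $N_\ell s_\ell$ among the summed variables. The same argument gives $H(s')=E'\ge H(\bar s)$ with $\bar s=\sum_\ell N_\ell s_\ell/D'$. Hence $s'\ge\bar s$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume (E1)--(E3) and Eq.~\eqref{eq:cfl}, and let the old data be admissible and divergence-free. For any old and new metrics and any candidate, both rules of Sec.~\ref{sec:limit} terminate, and their result has the following properties.
\begin{enumerate}
\item[(a)] Every cell is admissible and has unique primitive variables.
\item[(b)] The magnetic field is divergence-free.
\item[(c)] The totals $\sum_Kh_K^3\sqrt\gamma D$ and $\sum_Kh_K^3\sqrt\gamma DY$ are unchanged.
\item[(d)] In Minkowski coordinates, with a source-free candidate, momentum is conserved. The only energy source is $(1-\theta_K)q$ in irregular cells, so energy is conserved on a uniform grid.
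\item[(e)] The sweeps leave an everywhere admissible candidate unchanged. The single pass leaves the candidate unchanged if each $Q^{\rm L}_K$ is farther than $n_K\max_f|\Delta_{K,f}|$ from all inadmissible states.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:low}, every $Q_K^{\rm L}$ is admissible. In the sweeps, a cell with $\theta_K=0$ has $Q'_K=Q_K^{\rm L}$ whatever happens elsewhere, so it never fails again. Each unsuccessful sweep flags a new cell, and the process therefore ends with all cells admissible. In the single pass, $\theta_K=0$ is always allowed, and
\begin{equation}
Q'_K=\frac1{n_K}\sum_{f\in I_K}\big(Q_K^{\rm L}+n_K\theta_f\Delta_{K,f}\big).
\end{equation}
Since $0\le\theta_f\le\theta_K$, convexity makes each term admissible, and then also their mean. With Lemma~\ref{lem:set} this proves (a).

Each $\theta_f$ is common to all cells sharing $f$, so the blended EMFs and fluxes are single-valued. This gives (b) and, as $D$ and $DY$ have no sources, (c). Part (d) follows in the same way from the remark after Lemma~\ref{lem:ct}. In both cases of (e) the rule returns $\theta_K=1$ everywhere.
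\end{proof}

By (a) and (b) the theorem can be applied step after step. It involves no bound on the Lorentz factor, magnetization or temperature, and the density may be arbitrarily small.

\subsection{Consistency}

It remains to show that the transport and the terms $r$ and $q$ reproduce the correct sources. For an array $\cX$ on the $3^3$ block, write $[\cX]=\max_\ell|\cX_\ell-\cX_K|+h\max_\ell|\cX_\ell|$.

\begin{proposition}\label{prop:cons}
Let the metric data sample a smooth metric, let $\lambda$ be fixed, and let $\Lambda_\ell$ agree with parallel transport along $X_\ell$ up to $O(h^2)$. In a regular cell, $\hat S$ differs from the source in Eq.~\eqref{eq:grmhd}, evaluated in $K$, by
\begin{equation}\label{eq:err}
O\big([\cT]+[\cG]\max_\ell|\cG_\ell|\big),
\end{equation}
with a constant independent of the fluid state.
\end{proposition}

\begin{proof}
The symmetry of the stencil and $\sum_{\bm k}a_{\bm k}k_ik_j=\delta_{ij}/2$ give $\sum_\ell\omega^\ell_\mu X_\ell^\kappa=\Delta t\,\delta^\kappa_\mu$. A smooth covector field, with value $\zeta'$ at the new point, satisfies $\zeta'_\nu(\Lambda_\ell)^\nu{}_\sigma=(\zeta_\sigma)_\ell+X_\ell^\kappa(\nabla_\kappa\zeta_\sigma)_K+O(h^2)$. Consequently, for any array $\cX^{\mu\nu}$,
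\begin{equation}\label{eq:taylor}
\sum_\ell\zeta'_\nu(\Lambda_\ell)^\nu{}_\sigma\,\omega^\ell_\mu\cX_\ell^{\mu\sigma}
=\sum_\ell\omega^\ell_\mu(\cX^{\mu\nu}\zeta_\nu)_\ell+\Delta t\,(\cX^{\mu\nu}\nabla_\mu\zeta_\nu)_K+O(h[\cX]).
\end{equation}
We use this three times.

For $\cX^{\mu\nu}=-\sqrt{-g}\,g^{\mu\nu}$, put $J^\mu=-\sqrt{-g}\,\zeta^\mu$. The right-hand side is $J^0-\Delta t\,\partial_iJ^i+\Delta t\,\partial_\mu J^\mu+O(h^2)=J'^0+O(h^2)$. Since $J^0=\sqrt\gamma\,n^\nu\zeta_\nu$, we find $R=n'+O(h^2)$ and $r=1+O(h^2)$.

For $\cX=\cG$, take $\zeta$ to be a coordinate differential. Then $\nabla_\mu\zeta_\nu$ is symmetric and its contraction with $\cG$ vanishes. Lemma~\ref{lem:ct} gives $Z=(0,\bm B')+O(h[\cG])$ and $|\bm B'|=O(\max|\cG|)$, so $q=O(h[\cG]\max|\cG|)$.

For $\cX=\cT$, take $\zeta_\nu=g_{j\nu}$ or $-n_\nu$. The left-hand side is the corresponding component of $\sqrt{\gamma'}P$. The right-hand side is the flux update plus $\Delta t$ times the exact source, up to $O(h[\cT])$. Inserting the three estimates in Eqs.~\eqref{eq:step} and~\eqref{eq:source} and dividing by $\Delta t$ proves the claim.
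\end{proof}

The error~\eqref{eq:err} is $O(h)$ for smooth data. If $\cT$ and $\cG$ merely stay bounded and converge in $L^1$ on a sequence of uniform grids, it tends to zero in $L^1$ by continuity of translations. The source discretization therefore leaves the jump conditions at shocks unchanged.

In irregular cells we have only a weaker estimate. For smooth data, $\sum_\ell\omega^\ell=(1,\bm0)$ and $\Lambda_\ell=1+O(h)$ show that $r-1$, $q$ and $\Delta t\,\hat S$ are $O(h)$. On a fixed refinement hierarchy these cells fill a volume $O(h)$, so their total contribution over $O(1/h)$ steps is $O(h)$.

For smooth data and a consistent candidate, every $\Delta_{K,f}$ is thus $O(h)$, and so is the change from $Q_K$ to $Q^{\rm L}_K$. If the data lie in a compact subset of the interior of the admissible set, Theorem~\ref{thm:main}(e) applies on all sufficiently fine grids. The corrected scheme then coincides with the candidate and has its order of accuracy.

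\subsection{Time integration and regridding}
\label{sec:rk}

Runge--Kutta stages carry different metrics, so a convex combination of admissible stages need not be admissible. We instead correct each stage directly, following Ern and Guermond~\cite{EG}. The candidate is the usual stage value, computed from the corrected earlier stages. The first-order step starts from an earlier corrected stage and ends on the current stage metric. Both results differ from the data at the start of the time step by face fluxes, edge EMFs and sources, so Theorem~\ref{thm:main} applies.

For the classical fourth-order method, the two midpoint stages can start from the initial data, and the last stage and final value from a midpoint stage. Each first-order step then spans half a time step, and the full step need only satisfy $\bar c\,\Delta t\le\frac23\min_Kh_K$. For $\bar c\le4/3$ this allows $\Delta t/h=0.5$, the largest CFL factor quoted in Ref.~\cite{GRACE}.

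When the grid changes, piecewise-constant prolongation and volume averaging of $U$ are conservative and preserve $D>0$ and the bounds on $Y$. After a divergence-preserving transfer of the field~\cite{TR}, Lemma~\ref{lem:set} shows that replacing $E$ by $\max(E,H(s_0))$ makes each new cell admissible. Section~\ref{sec:nogo} shows that some such energy input is unavoidable.

\section{Analytic Tests}
\label{sec:tests}

Both tests use Minkowski coordinates and a uniform fluid at rest. The field is independent of $z$ and has $\cB^z=0$. In this section $i$ and $j$ are cell indices.

\subsection{Failure of the standard first-order correction}

Take an ideal gas and, near the origin, the field
\begin{equation}
\cB^x_{i+1/2,j}=B_0+B_1\,i(i+1),\qquad \cB^y_{i,j+1/2}=-B_1\,i(2j+1),
\end{equation}
with $B_0,B_1>0$. It is divergence-free, with cell-centered values $B^x=B_0+B_1i^2$ and $B^y=-2B_1ij$. We apply one Euler stage of the fallback described in Ref.~\cite{GRACE} on all faces: donor-cell states with the normal field read from the face, local Lax--Friedrichs fluxes and CT-contact EMFs.

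At each face of the cell $(0,0)$ the left and right states coincide, and opposite faces carry equal fluxes. Hence $D$, $\bm S=0$ and $E$ do not change in this cell.

The electric field $\mathcal E^z$ vanishes at cell centers and on $y$-faces. On $x$-faces it equals $\frac12c_f\,\delta_xB^y=-c_fB_1j$, where $c_f$ is the local wave speed. This speed is the same on the four faces $(\pm\frac12,\pm1)$. All mass fluxes vanish, so the CT-contact EMF is half the sum of the four adjacent face values. It equals $-c_fB_1/2$ on the two upper edges of the cell and $+c_fB_1/2$ on the two lower ones. Thus $B'^x=B_0+\lambda c_fB_1$ and $B'^y=0$, which leaves the internal energy
\begin{equation}
\rho\epsilon'=\rho\epsilon-\lambda c_fB_0B_1-\tfrac12(\lambda c_fB_1)^2 .
\end{equation}
The speed $c_f$ is at least the Alfv\'en speed, which stays positive as $\epsilon\to0$. For every $\lambda>0$, a sufficiently cool gas therefore becomes inadmissible.

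With the step~\eqref{eq:step}, the same cell keeps $\bm S=0$ by symmetry, while $E$ and $\bm B$ are replaced by means over the $3^3$ block with identical weights. Its internal energy \emph{increases} by half the weighted variance of $\bm B$.

\subsection{Energy cost of refinement}
\label{sec:nogo}

On a uniform periodic grid with an even number of cells per direction, take $s=s_0$ and
\begin{equation}
\cB^x_{i+1/2,j}=(-1)^{i+j}B_1,\qquad\cB^y_{i,j+1/2}=-(-1)^{i+j}B_1 .
\end{equation}
This field is divergence-free and its cell-centered values vanish, so $E=e_0(D,Y)$ everywhere. Refine one cell by any rule that preserves the magnetic flux through each of its six faces.

The means of $B^x$ over the four right and the four left children differ by $\pm B_1$, because the new interior faces cancel in the difference. The mean of $(B^x)^2$ over the children is then at least $B_1^2/4$, and the same holds for $(B^y)^2$. Setting $\bm v=0$ in Eq.~\eqref{eq:H} shows that every admissible cell has $E\ge e_0(D,Y)+|\bm B|^2/2$. If rest mass and electron number are conserved, (E3) and Jensen's inequality prevent the integral of $e_0$ from decreasing. Any admissible refined state thus has a total energy larger than the original by at least $B_1^2h^3/4$.

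\section{Conclusions}
\label{sec:concl}

We have given a staggered CT scheme for GRMHD that keeps every cell admissible, keeps the field divergence-free, and conserves rest mass and electron number exactly. These properties hold on refined grids and in dynamical spacetimes, with a time step independent of the fluid state. The existing first-order correction of \GRACE\ lacks this guarantee even on a uniform grid in flat spacetime. With the new correction, primitive variables exist without atmosphere resets, momentum rescaling or an entropy-based inversion.

The result has several limits. First, energy can be added in cells touching a refinement boundary and during regridding. We have shown this to be unavoidable for refinement, but we do not know whether it is for the time step. Second, a tabulated EOS is covered only if its interpolant, extended to all densities and down to the adiabat $s_0$, satisfies (E1)--(E3). Third, the accuracy statement excludes exactly cold matter, where the correction may act often and add dissipation. Finally, we do not address round-off at extreme Lorentz factors or magnetizations, or the stability of the metric evolution. The cost of the method and its effect on merger waveforms can only be established by an implementation.

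\begin{thebibliography}{99}
\bibitem{EH} C.~R. Evans and J.~F. Hawley, Astrophys. J. \textbf{332}, 659 (1988).
\bibitem{HARM} C.~F. Gammie, J.~C. McKinney, and G. T\'oth, Astrophys. J. \textbf{589}, 444 (2003).
\bibitem{GS} T.~A. Gardiner and J.~M. Stone, J. Comput. Phys. \textbf{227}, 4123 (2008).
\bibitem{Fields} J. Fields et al., Astrophys. J. Suppl. Ser. \textbf{276}, 35 (2025).
\bibitem{Chana} T. Wang, arXiv:2610.07267.
\bibitem{GRACE} C. Musolino, C. Ecker, K. Topolski, M. Cassing, K. Miler, H.~H.-Y. Ng, K. Pierre, E.~R. Most, and L. Rezzolla, arXiv:2607.09854.
\bibitem{Daszuta} B. Daszuta et al., arXiv:2605.30430.
\bibitem{Tariq} T. Tariq, S. Bernuzzi, and W. Cook, arXiv:2612.00187.
\bibitem{WT} K. Wu and H. Tang, arXiv:1603.06660; arXiv:1709.05838.
\bibitem{WS} K. Wu and C.-W. Shu, arXiv:2002.03371.
\bibitem{DW} S. Ding and K. Wu, arXiv:2402.15437.
\bibitem{Wu17} K. Wu, Phys. Rev. D \textbf{95}, 103001 (2017).
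\bibitem{CPW} H. Cao, M. Peng, and K. Wu, arXiv:2410.05000.
\bibitem{DNT} T.~A. Dao, M. Nazarov, and I. Tomas, J. Comput. Phys. \textbf{508}, 113009 (2024).
\bibitem{PW} D. Pang and K. Wu, arXiv:2410.05173.
\bibitem{YCW} R. Yan, H. Cao, and K. Wu, arXiv:2508.08913.
\bibitem{Kastaun} W. Kastaun, J.~V. Kalinani, and R. Ciolfi, Phys. Rev. D \textbf{103}, 023018 (2021).
\bibitem{GP} J.-L. Guermond and B. Popov, SIAM J. Numer. Anal. \textbf{54}, 2466 (2016).
\bibitem{XW} L. Xu and K. Wu, arXiv:2608.09327.
\bibitem{EM} F. Eulderink and G. Mellema, arXiv:astro-ph/9411056.
\bibitem{BS} D.~S. Balsara and D.~S. Spicer, J. Comput. Phys. \textbf{149}, 270 (1999).
\bibitem{HAS} X.~Y. Hu, N.~A. Adams, and C.-W. Shu, J. Comput. Phys. \textbf{242}, 169 (2013).
\bibitem{GNPT} J.-L. Guermond, M. Nazarov, B. Popov, and I. Tomas, SIAM J. Sci. Comput. \textbf{40}, A3211 (2018).
\bibitem{Toth} G. T\'oth, J. Comput. Phys. \textbf{161}, 605 (2000).
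\bibitem{EG} A. Ern and J.-L. Guermond, SIAM J. Sci. Comput. \textbf{44}, A3366 (2022).
\bibitem{TR} G. T\'oth and P.~L. Roe, J. Comput. Phys. \textbf{180}, 736 (2002).
\end{thebibliography}

\end{document}
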